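\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\title{Length domination and non-Hitchin Borel Anosov representations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
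\maketitle

\begin{abstract}
Yao and Zhang proved that, along the Bronstein--Davalo slice, the logarithmic top eigenvalues exceed those of the Barbot representation by a uniform amount, quadratic in the parameter. They deduced that closed surface groups have non-Hitchin Borel Anosov representations into $\SL_{3k}\R$. We give a short proof of both results.

The domination follows from a winding number argument and an exact formula for the gradient of an indefinite norm of a flat section, in which the deformation term cancels. We need neither the variational formulas and thermodynamic formalism of the original proof, nor the curvature bound and nested hyperboloids of the later approach of Bronstein, Davalo and Li.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed oriented surface whose genus is two or more. The \emph{Hitchin components} \cite{Hit92} are the components of the $\SL_n\R$-character variety of $\pi_1(S)$ that generalize Teichm\"uller space. Their points are discrete and faithful representations \cite{Lab06,FG06}, and Labourie \cite{Lab06} proved that they are irreducible and Borel Anosov.

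To recall the last notion, choose a complex structure $X$ on $S$, with canonical bundle $\KK$ and hyperbolic metric $g_X$, and choose a square root $\KK^{1/2}$. These choices determine a Fuchsian representation $j_X\colon\pi_1(S)\to\SL_2\R$. Write $\ell_X(\gamma)$ for the $g_X$-translation length of $\gamma\in\pi_1(S)$, and order the eigenvalues of a matrix so that $|\lambda_1|\geqslant\dots\geqslant|\lambda_n|$. We take a characterization due to Kassel and Potrie as the definition.

\begin{definition}[\cite{KP22}]\label{def:anosov}
A representation $\rho\colon\pi_1(S)\to\SL_n\R$ is \emph{Borel Anosov} if, for some $c,c'>0$,
\[
\log|\lambda_i(\rho(\gamma))|-\log|\lambda_{i+1}(\rho(\gamma))|\geqslant c\,\ell_X(\gamma)-c'
\qquad(\gamma\in\pi_1(S),\ 1\leqslant i<n).
\]
\end{definition}

In odd dimensions, direct sums provide Borel Anosov representations that are not Hitchin. The basic one is the \emph{Barbot representation} $j_X\oplus\mathbf 1$. Even dimensions are more constrained (see \cite{CT20}), and the first examples there were found by Yao and Zhang \cite{YZ26}. Their construction starts from the Higgs bundles
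\begin{equation}\label{eq:slice}
\EE=\KK^{1/2}\oplus\mathcal O\oplus\KK^{-1/2},\qquad
\Phi_t=\begin{pmatrix}0&tq&0\\0&0&tq\\1&0&0\end{pmatrix},\qquad
\BB=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\end{equation}
where $t\in\R$ and $q\in\mathrm H^0(X,\KK^{3/2})$ is nonzero and fixed from now on. The non-Abelian Hodge correspondence turns these into representations $\rho_t\colon\pi_1(S)\to\SL_3\R$ with $\rho_0=j_X\oplus\mathbf 1$. Bronstein and Davalo \cite{BD25} introduced this slice and proved that every $\rho_t$ is Anosov; we will not use that fact. Our purpose is to give a simple proof of the main theorem of \cite{YZ26}.

\begin{theorem}[{\cite[Theorem 1.3]{YZ26}}]\label{thm:main}
There is $m_0=m_0(q)>0$ such that all $t\in[-1,1]$ and $\gamma\in\pi_1(S)$ satisfy
\[
\log|\lambda_1(\rho_t(\gamma))|\geqslant\Bigl(\frac12+m_0t^2\Bigr)\ell_X(\gamma),\qquad
-\log|\lambda_3(\rho_t(\gamma))|\geqslant\Bigl(\frac12+m_0t^2\Bigr)\ell_X(\gamma).
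\]
\end{theorem}

In \cite{YZ26} the parameter is restricted to a small interval. Since $q$ can be rescaled, the statement above covers any bounded interval. The analogous domination for Hitchin representations into $\SL_3\R$ is due to Tholozan \cite{Tho17}. For the slice \eqref{eq:slice}, two approaches are known.

\begin{enumerate}
\item Yao and Zhang \cite{YZ26} show that the harmonic metric is analytic in $t$. They compute the second variation of each eigenvalue from the Labourie--Wentworth formula \cite{LW18} and the variation of the spectral projections. The remainder is made uniform in $\gamma$ by the thermodynamic formalism of \cite{BCLS15}.

\item Bronstein, Davalo and Li \cite{BDL26} prove domination on the whole slice, with a factor $1+\epsilon$ depending on the Higgs bundle. They first bound the Higgs field by a maximum principle, which makes an auxiliary metric non-positively curved. They use this bound to show that certain filled hyperboloids are nested along the geodesic flow of that metric, and then convert nestedness into singular value estimates. Their results apply to many complex groups and include the Anosov property.
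\end{enumerate}

Our proof uses the real structure to bypass these steps. To a real flat section $v$ on the universal cover we attach a function $G_v\leqslant|v|^2$, by changing one sign in the harmonic norm. When $G_v$ is differentiated, \emph{the terms containing $q$ cancel}, and what remains gives $|\dd G_v|\geqslant 2G_v$ in the auxiliary metric (Lemma~\ref{lem:identity}). So $G_v$ grows exponentially along its own gradient lines. A winding number shows that, as $v$ varies, the gradient lines from one point reach every other point (Proposition~\ref{prop:growth}). No bound on $q$ and no information about curvature or geodesics enters this argument. The rate $t^2$ then comes from the convexity of the exponential function (Lemma~\ref{lem:u}).

The inequality in Proposition~\ref{prop:growth} is a special case of a theorem stated in \cite[\S1.2]{BDL26}; what is new is its proof. The indefinite form behind $G_v$ is related to the conics of \cite{BD25} and to the map into a pseudo-Riemannian symmetric space in \cite{BDL26}. The idea of estimating flat sections through a gradient inequality comes from Filip \cite{Fil21} and was applied to cyclic Higgs bundles by Zhang \cite{Zha25}. In those works a function is controlled starting from its minimum. Our functions need not have a minimum, and the winding number takes its place.

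The applications below also become short.

\paragraph{Non-Hitchin Borel Anosov representations}
Let $M$ be the maximum of $|q|^2$, measured in the metric $g_X/4$, and put $\varepsilon_1=\min\{1,(6M)^{-1/2}\}$.

\begin{corollary}[{\cite[Corollary 1.4]{YZ26}}]\label{cor:tensor}
For $k\geqslant1$ and $0<|t|<\varepsilon_1$, the representation
\[
\rho_t\otimes\Sym^{k-1}(j_X)\colon\pi_1(S)\to\SL_{3k}\R
\]
is Borel Anosov and irreducible over $\C$, and it is not Hitchin.
\end{corollary}

The count of eigenvalue gaps and the non-Hitchin argument follow \cite{YZ26}. An elementary upper bound replaces the use of \cite{BCLS15} there. Irreducibility, which is obtained in \cite[Appendix A]{YZ26} by determining Zariski closures, follows here from the simplicity of the eigenvalues.

\paragraph{Lyapunov exponents and Hilbert entropy}
Let $L_1\geqslant L_2\geqslant L_3$ be the Lyapunov exponents of the flat bundle of $\rho_t$ over the geodesic flow of $g_X$, for the Liouville measure. Let $\delta^{\mathrm H}$ be the exponential growth rate in $T$ of the number of conjugacy classes $[\gamma]$ with $\frac12\log|\lambda_1(\rho_t(\gamma))/\lambda_3(\rho_t(\gamma))|\leqslant T$.

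\begin{corollary}[{cf.\ \cite[Corollaries 1.6 and 1.9]{YZ26}}]\label{cor:lyap}
For $|t|\leqslant1$,
\[
L_1\geqslant\frac12+m_0t^2,\qquad L_3\leqslant-\frac12-m_0t^2,\qquad
\delta^{\mathrm H}\leqslant\frac{2}{1+2m_0t^2}.
\]
\end{corollary}

We do not revisit the applications to Hausdorff dimension given in \cite{YZ26}.

\subsection*{Declaration of AI use}
The arguments and the text of this paper were produced by an AI system.

\section{The Bronstein--Davalo slice}

\subsection{Harmonic metrics and flat connections}

An $\SL_n\R$-Higgs bundle $(\EE,\Phi,\BB)$ consists of a rank $n$ holomorphic bundle with trivialized determinant, a traceless holomorphic section $\Phi$ of $\End(\EE)\otimes\KK$, and a nondegenerate holomorphic symmetric pairing $\BB$ for which $\Phi$ is symmetric. The pair $(\EE,\Phi)$ is \emph{stable} if all its proper nonzero $\Phi$-invariant subbundles have negative degree. We use the non-Abelian Hodge correspondence in the following form.

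\begin{theorem}[\cite{Hit87,Don87,Cor88,Sim88,Hit92,GGM09}]\label{thm:NAH}
If $(\EE,\Phi)$ is stable, there is a unique Hermitian metric $H$ of determinant one for which $\mathrm D=\nabla^H+\Phi+\Phi^{*_H}$ is flat, where $\nabla^H$ is the Chern connection. The antilinear map $C$ defined by $H(v,w)=\BB(v,Cw)$ is a $\mathrm D$-parallel involution. The holonomy of $\mathrm D$ on its fixed subbundle $\EE_\R$ is a representation into $\SL_n\R$ that is irreducible over $\C$. The construction extends to a homeomorphism from the moduli space of polystable $\SL_n\R$-Higgs bundles onto the character variety.
\end{theorem}

We recall from \cite{BD25} why this applies to \eqref{eq:slice} when $t\neq0$. Since $\Phi_t(a,b,0)=(tqb,0,a)$, no invariant line subbundle lies in $\KK^{1/2}\oplus\mathcal O$. An invariant line subbundle therefore maps nontrivially to $\KK^{-1/2}$ and has negative degree. An invariant subbundle of rank two has the same degree as its $\BB$-orthogonal, which is an invariant line subbundle. So $(\EE,\Phi_t)$ is stable, and $\rho_t$ is irreducible over $\C$.

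For $\omega=e^{2\pi i/3}$, the automorphism $\diag(\omega,1,\omega^{-1})$ conjugates $\Phi_t$ to $\omega\Phi_t$, which has the same harmonic metric. By uniqueness it is an isometry, so $H$ is diagonal. As $C^2=1$, we get $H=\diag(h,1,h^{-1})$ for a metric $h=h_t$ on $\KK^{1/2}$. For $t=0$ the same form is given by the hyperbolic metric.

In a holomorphic coordinate $z$ and the frame $(\dd z^{1/2},1,\dd z^{-1/2})$, we thus have
\begin{equation}\label{eq:D}
\mathrm D=\dd+
\begin{pmatrix}\partial_z\log h&tq&0\\0&0&tq\\1&0&-\partial_z\log h\end{pmatrix}\dd z+
\begin{pmatrix}0&0&h^{-2}\\t\bar qh&0&0\\0&t\bar qh&0\end{pmatrix}\dd\bar z,
\end{equation}
and $\EE_\R$ consists of the vectors $(a,b,h\bar a)$ with $a\in\C$ and $b\in\R$. Flatness of $\mathrm D$ is the equation
\[
\partial_z\partial_{\bar z}\log h=t^2|q|^2h-h^{-2}.
\]
Set $g_t=h_t^{-2}|\dd z|^2$. The metric $g_0$ has curvature $-4$, so $g_0=g_X/4$. Write $g_t=e^{2u_t}g_0$ and $f=h_0^3|q|^2$, so that $M=\max f$. With $\Delta=4h_0^2\partial_z\partial_{\bar z}$ the Laplacian of $g_0$, the equation becomes
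\begin{equation}\label{eq:u}
\Delta u_t=4\bigl(e^{2u_t}-1-t^2e^{-u_t}f\bigr).
\end{equation}

\subsection{Bounds on the conformal factor}

Pointwise monotonicity in the parameter is known for cyclic Higgs bundles by work of Dai and Li \cite{DL20}. We need a rate, which we get by comparing $u_t$ with $t^2u_1$.

\begin{lemma}\label{lem:u}
We have $1\leqslant e^{2u_t}\leqslant1+Mt^2$ for all $t$. Moreover $u_1>0$, and $u_t\geqslant t^2u_1$ for $|t|\leqslant1$.
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:u} at a minimum of $u_t$ gives $u_t\geqslant0$. Evaluating it at a maximum then gives $e^{2u_t}\leqslant1+Mt^2$. Consequently $\Delta u_1\leqslant4(e^{2u_1}-1)\leqslant8(1+M)u_1$. By the strong maximum principle, either $u_1>0$ or $u_1\equiv0$, and the second case would force $f\equiv0$.

Let $|t|\leqslant1$, and suppose that $u_t-t^2u_1$ has a negative minimum. At that point $u_t<t^2u_1\leqslant u_1$, so by convexity of the exponential
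\[
e^{2u_t}-1<e^{2t^2u_1}-1\leqslant t^2(e^{2u_1}-1),\qquad e^{-u_t}\geqslant e^{-u_1}.
\]
Then \eqref{eq:u} gives $\Delta(u_t-t^2u_1)<0$, which is impossible at a minimum.
\end{proof}

\section{Growth of flat sections}

Fix any $t\in\R$ and write $g=g_t$. We lift everything to the universal cover $\widetilde X$, which we identify with the unit disk. The metric $g$ is complete there because $X$ is compact. Let $V$ be the three-dimensional space of flat sections of $\EE_\R$ over $\widetilde X$.

\subsection{The gradient identity}

For $v=(a,b,h\bar a)\in V$, consider the two functions
\[
|v|^2=2h|a|^2+b^2,\qquad G_v=2h|a|^2-b^2
\]
on $\widetilde X$. The first is the square of the harmonic norm.

\begin{lemma}\label{lem:identity}
We have $\partial_zG_v=-2a^2$. In particular, $|\dd G_v|_g=4h|a|^2\geqslant2G_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the first two rows of $\mathrm Dv=0$ give
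\[
\partial_z(ha)=-tqhb,\qquad\partial_{\bar z}a=-h^{-1}\bar a,\qquad\partial_zb=-tqh\bar a.
\]
Hence
\begin{equation}\label{eq:two}
\partial_z(2h|a|^2)=-2a^2-2tqhb\bar a,\qquad\partial_z(b^2)=-2tqhb\bar a.
\end{equation}
Subtract, and recall that $|\dd\varphi|_g=2h|\partial_z\varphi|$ for a real function $\varphi$.
\end{proof}

\subsection{Gradient lines reach every point}

\begin{proposition}\label{prop:growth}
For any $o,p\in\widetilde X$ there is $v\in V$ with $|v|(o)=1$ and $|v|(p)\geqslant e^{d_g(o,p)}$.
\end{proposition}

\begin{proof}
We may assume $p\neq o$. Gradients and lengths refer to $g$. For a unit vector $\xi\in T_o\widetilde X$, choose $v_\xi\in V$ with $b(o)=0$ and $\nabla G_{v_\xi}(o)=2\xi$. By Lemma~\ref{lem:identity}, the second condition just prescribes $a(o)^2$, and it implies $2h|a|^2=1$ at $o$. So $v_\xi$ exists and is unique up to sign. The function $G_\xi:=G_{v_\xi}$ depends smoothly on $\xi$, and $G_\xi(o)=|v_\xi|^2(o)=1$.

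By Lemma~\ref{lem:identity}, the unit vector field $\nabla G_\xi/|\nabla G_\xi|$ is smooth on $\{G_\xi>0\}$. Let $c_\xi$ be its integral curve with $c_\xi(0)=o$. Then $c_\xi'(0)=\xi$ and $(G_\xi\circ c_\xi)'\geqslant2\,G_\xi\circ c_\xi$, so
\begin{equation}\label{eq:exp}
G_\xi(c_\xi(r))\geqslant e^{2r}\qquad(r\geqslant0).
\end{equation}
The curve has unit speed and stays in the closed set $\{G_\xi\geqslant1\}$. It is therefore defined for all $r\geqslant0$, and $c_\xi(r)$ is smooth in $(\xi,r)$.

Consider the loops $\Gamma_r\colon\xi\mapsto c_\xi(r)$. For $r>0$ they miss $o$, by \eqref{eq:exp}. For small $r>0$ they wind once around $o$, because $(c_\xi(r)-o)/r\to\xi$ uniformly as $r\to0$. Hence they wind once around $o$ for all $r>0$.

The functions $G_\xi$ are uniformly bounded on the segment $[o,p]$. By \eqref{eq:exp}, the loop $\Gamma_r$ misses this segment for large $r$, and so it also winds once around $p$. But the constant loop $\Gamma_0$ does not wind around $p$. Thus some $\Gamma_r$ passes through $p$, say $p=c_\xi(r)$. Since $c_\xi$ has unit speed, $r\geqslant d_g(o,p)$, and
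\[
|v_\xi|^2(p)\geqslant G_\xi(p)\geqslant e^{2r}\geqslant e^{2d_g(o,p)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m_0=\frac12\min u_1$, which is positive by Lemma~\ref{lem:u}. For $|t|\leqslant1$ the same lemma gives $e^{u_t}\geqslant1+2m_0t^2$. Since $g_t=e^{2u_t}g_X/4$,
\begin{equation}\label{eq:dist}
d_{g_t}\geqslant\Bigl(\frac12+m_0t^2\Bigr)d_{g_X}\quad\text{on }\widetilde X.
\end{equation}
Fix $o\in\widetilde X$ and give $V$ the norm $v\mapsto|v|(o)$. The deck group acts on $V$ by $\rho_t$, and $|\rho_t(\gamma)v|(o)=|v|(\gamma^{-1}o)$. Proposition~\ref{prop:growth} and \eqref{eq:dist} bound the operator norms from below: for $n\geqslant1$,
\[
\log\|\rho_t(\gamma)^n\|\geqslant d_{g_t}(o,\gamma^{-n}o)\geqslant\Bigl(\frac12+m_0t^2\Bigr)n\,\ell_X(\gamma).
\]
Divide by $n$ and let $n\to\infty$. The spectral radius formula gives the inequality for $\lambda_1$. Applying it to $\gamma^{-1}$ gives the inequality for $\lambda_3$.
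\end{proof}

\section{Applications}

\subsection{Non-Hitchin Borel Anosov representations}

Adding the two identities \eqref{eq:two}, instead of subtracting them, gives an upper bound of the same order as Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
For all $t$ and $\gamma$, both $\log|\lambda_1(\rho_t(\gamma))|$ and $-\log|\lambda_3(\rho_t(\gamma))|$ are at most $\frac12(1+3Mt^2)\,\ell_X(\gamma)$.
\end{lemma}

\begin{proof}
Let $v\in V$. By \eqref{eq:two} and the inequality $8xy\leqslant2x^2+8y^2$,
\[
\bigl|\dd|v|^2\bigr|_{g_t}\leqslant4h|a|^2+8|b|\cdot|tq|h^2|a|
\leqslant2\bigl(1+2t^2h^3|q|^2\bigr)|v|^2.
\]
We have $h^3|q|^2=e^{-3u_t}f$. For $v\neq0$, Lemma~\ref{lem:u} therefore gives
\[
\bigl|\dd\log|v|\bigr|_{g_X}\leqslant\tfrac12\bigl(e^{u_t}+2t^2e^{-2u_t}f\bigr)\leqslant\tfrac12(1+3Mt^2).
\]
For $\gamma\neq1$, take $o$ on the hyperbolic axis of $\gamma$ and integrate from $o$ to $\gamma^{\mp1}o$. With the norm of Section~\ref{sec:proof}, this yields $\log\|\rho_t(\gamma)^{\pm1}\|\leqslant\frac12(1+3Mt^2)\,\ell_X(\gamma)$, and the operator norm bounds the spectral radius.
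\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Write $\sigma=\Sym^{k-1}(j_X)$, $R_t=\rho_t\otimes\sigma$ and $\eta=m_0t^2>0$.

\emph{Borel Anosov.} For $\gamma\neq1$, put $x_i=\log|\lambda_i(\rho_t(\gamma))|/\ell_X(\gamma)$. Since $Mt^2\leqslant1/6$, Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} place $x_1$ and $-x_3$ in $[\frac12+\eta,\frac34]$. In particular $\eta\leqslant\frac14$. Using $x_1+x_2+x_3=0$, we find
\[
x_1-x_2,\ x_2-x_3\in\bigl[\tfrac14+2\eta,\,1-\eta\bigr],\qquad x_1-x_3\in\bigl[1+2\eta,\,\tfrac32\bigr].
\]
So each of these three differences is at distance at least $\eta$ from $\mathbb Z$. The logarithms of the moduli of the eigenvalues of $R_t(\gamma)$ are
\[
\Bigl(x_i+\frac{k+1}2-l\Bigr)\ell_X(\gamma),\qquad1\leqslant i\leqslant3,\quad1\leqslant l\leqslant k.
\]
Any two of these $3k$ numbers differ by at least $\eta\,\ell_X(\gamma)$. Thus $R_t$ satisfies Definition~\ref{def:anosov}.

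\emph{Irreducible.} For $\gamma\neq1$, we have just seen that $R_t(\gamma)$ has $3k$ distinct eigenvalues. The matrices $\rho_t(\gamma)\otimes I$ and $I\otimes\sigma(\gamma)$ commute with it, so they are polynomials in it. They therefore lie in the complex algebra generated by the image of $R_t$. Both $\rho_t$ and $\sigma$ are irreducible over $\C$, the latter because $j_X$ has Zariski dense image. By Burnside's theorem, this algebra contains $\End(\C^3)\otimes I$ and $I\otimes\End(\C^k)$. It is thus all of $\End(\C^3\otimes\C^k)$.

\emph{Not Hitchin.} By the continuity in Theorem~\ref{thm:NAH}, $R_t$ lies in the same component of the character variety as $R_0=(j_X\otimes\sigma)\oplus\sigma$. The latter is reducible, whereas all representations in a Hitchin component are irreducible \cite{Lab06}.
\end{proof}

\subsection{Lyapunov exponents and Hilbert entropy}

\begin{proof}[Proof of Corollary \ref{cor:lyap}]
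Let $P_\tau$ be the $\mathrm D$-parallel transport along a hyperbolic geodesic segment of length $\tau$. Apply Proposition~\ref{prop:growth} and \eqref{eq:dist} to the endpoints of a lift, in both orders. This gives $\log\|P_\tau^{\pm1}\|\geqslant(\frac12+m_0t^2)\tau$. Along almost every geodesic, $\tau^{-1}\log\|P_\tau\|\to L_1$ and $\tau^{-1}\log\|P_\tau^{-1}\|\to-L_3$, which proves the first two bounds.

By Theorem~\ref{thm:main}, each class counted in the definition of $\delta^{\mathrm H}$ has $\ell_X(\gamma)\leqslant2T/(1+2m_0t^2)$. The number of closed geodesics of $g_X$ has exponential growth rate $1$, and the third bound follows.
\end{proof}

\end{document}
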